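\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hd}[1]{\smallskip\noindent\textbf{#1}}
\begin{document}

\title[Operator error estimates without periodicity]{Homogenization of the elliptic Dirichlet problem without periodicity: sharp transfer of operator error estimates from $\R^d$ to a domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ and $\A^0$ be matrix elliptic second order operators in divergence form with bounded measurable coefficients. No periodicity or other structure is assumed. We estimate the difference of the Dirichlet resolvents $\|\A_D^{-1}-(\A_D^0)^{-1}\|_{L_2\to L_2}$ in terms of the whole space errors $\omega(r)=\|(r^2\A+I)^{-1}-(r^2\A^0+I)^{-1}\|_{L_2\to L_2}$, and we prove a converse. For an arbitrary medium $g(\x/\varepsilon)$ with a constant Hermitian effective matrix and $0<\alpha<1$, the rate $\varepsilon^\alpha$ holds in $\R^d$ if and only if it holds, uniformly under translations, in one (and then in every) bounded Lipschitz domain. For $\alpha=1$ a logarithm appears, and it is unavoidable. For domains of class $C^{1,1}$, we find the order of the worst Dirichlet error under any nonincreasing bound on $\omega$. In particular, this error is at most $C\omega(1)^{2/3}$, and the exponent $2/3$ is sharp.
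\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the influence of a boundary on the rate of homogenization.

\hd{0.1. Operator error estimates for periodic media.}
Let $\A_\varepsilon$ be a matrix elliptic operator with periodic coefficients depending on $\x/\varepsilon$, and let $\A^0$ be its effective operator. Birman and Suslina [BSu1] proved that
$$
\|(\A_\varepsilon+I)^{-1}-(\A^0+I)^{-1}\|_{L_2(\R^d)\to L_2(\R^d)}\le C\varepsilon.
\eqno(0.1)
$$
For the Dirichlet problem in a bounded domain $\Oo$ of class $C^2$, Suslina [Su] obtained an estimate of the same order:
$$
\|\A_{D,\varepsilon}^{-1}-(\A_D^0)^{-1}\|_{L_2(\Oo)\to L_2(\Oo)}\le C\varepsilon.
\eqno(0.2)
$$
Related results are contained in [ZhPas], [Gr], [KLS], [PSu]. For symmetric systems in Lipschitz domains, the bound $C\varepsilon|\log\varepsilon|$ is proved in [Xu].

\hd{0.2. Non-periodic media.}
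Beyond periodicity, rates in domains have been established class by class. Examples are almost periodic media [ShZh], [Zhu], media with local defects [BlJL], and piecewise locally periodic media [Se]. In each case the proof uses correctors adapted to the class.

At the qualitative level no structure is needed. By the theory of Spagnolo, Murat, and Tartar (see [MT]), homogenization is a local property of the coefficients and does not depend on the domain. Quantitative statements for general coefficients are also known. In [ArSm, Proposition 4.1] and [AKM, \S1.5], the error in a Lipschitz domain is bounded through errors in cubes, at the price of a smaller exponent. In [BeGO], the local error is bounded through the corrector and the flux corrector. A criterion of norm resolvent convergence for arbitrary perturbations of lower order coefficients is given in [Bo], and an abstract approach to error estimates is developed in [DGJ].

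We ask the following question. \textit{If nothing is known about a medium except an operator error estimate in $\R^d$, what is the best estimate that follows in a domain?} In particular, does (0.1) imply (0.2)? As far as we know, these questions have not been answered before.

\hd{0.3. Main results.}
For two arbitrary elliptic operators $\A$, $\A^0$, put
$$
\omega(r)=\|(r^2\A+I)^{-1}-(r^2\A^0+I)^{-1}\|,\qquad \delta(\Oo)=\|\A_D^{-1}-(\A_D^0)^{-1}\|.
$$
In every bounded open set with Hardy's inequality, we prove that
$$
\delta(\Oo)\le C\int_0^1\omega(r)\mu(r)\,\frac{dr}{r}.
\eqno(0.3)
$$
Here $\mu(r)$ depends only on $\A^0$ and $\Oo$; it measures the energy of solutions in the boundary strip of width $r$. If $\Oo$ is Lipschitz and $\A^0$ has Hermitian Lipschitz coefficients, then $\delta(\Oo)\le C\int_0^1\omega(r)\,dr$. Conversely, $\omega(1)\le C\sup_{\mathbf y}\delta(\Oo+\mathbf y)$. Thus, \textit{for every medium, the rates $\varepsilon^\alpha$ with $\alpha<1$ pass between $\R^d$ and Lipschitz domains without any loss}.

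If $\partial\Oo\in C^{1,1}$ and the coefficients of $\A^0$ are Lipschitz, we prove that
$$
\delta(\Oo)\le C\int_0^1\ \inf_{r\le s\le1}(s/r)^{3/2}\omega(s)\,dr.
\eqno(0.4)
$$
\textit{This estimate is order-sharp for every nonincreasing bound on $\omega$.} It follows that $\delta(\Oo)\le C\omega(1)^{2/3}$, with the best possible exponent. It also follows that (0.1) does \textit{not} imply (0.2): in general one gets exactly $\varepsilon|\log\varepsilon|$. We give an additional condition in $\R^d$ that removes the logarithm. Periodic media satisfy it, so (0.2) is a special case of our results.

\hd{0.4. Method.}
No cell problems or flux correctors are used. In the layer at distance about $r$ from $\partial\Oo$, the solution of the problem for $\A^0$ is corrected by means of the whole space resolvents, and the corrections in adjacent layers are glued together. They may have large gradients. However, their differences almost solve the homogeneous equation, so they are small in the energy norm. To localize solutions of an equation with measurable coefficients, we construct cut-offs that stay in the domain of the operator.

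The duality argument that completes the proof goes back to [Gr] and [Su]. Gluing local solutions by a partition of unity is a classical device; see [BaM].

\hd{0.5. The plan of the paper.}
The results are stated in \S1. Auxiliary material is collected in \S2. The estimates in a domain are proved in \S3. The converse estimate and sharpness are proved in \S4.

\hd{0.6. Notation.}
Throughout, $d\ge2$, and solutions take values in $\mathbb C^n$. We write $(\cdot,\cdot)$ for the $L_2$-pairing, $\|\cdot\|_U$ for the norm in $L_2(U)$, and $\|\cdot\|$ for the norm of a function or an operator in $L_2$ over the whole region under consideration. For $r>0$, put
$$
\|u\|_{1,r}^2=\|u\|^2+r^2\|\nabla u\|^2,\qquad
\|f\|_{-1,r,U}=\sup_{0\ne\psi\in C_0^\infty(U)}\frac{|(f,\psi)|}{\|\psi\|_{1,r}}.
$$
The index $U=\R^d$ is omitted. Note that $\|f\|_{-1,r,U}\le\|f\|_U$.

\section*{\S1. Statement of the problem. Results}

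\hd{1.1. The class of operators.}
Fix $0<c_0\le c_1$. Let $\M$ be the class of measurable complex $(nd\times nd)$-matrix-valued functions $g$ in $\R^d$ such that $|g|\le c_1$ and the form $a[u,v]=\int\langle g\nabla u,\nabla v\rangle\,d\x$ satisfies
$$
\operatorname{Re}a[u,u]\ge c_0\|\nabla u\|^2,\qquad u\in H^1(\R^d;\mathbb C^n).
\eqno(1.1)
$$
This form generates the operator $\A=-\operatorname{div}g\nabla$ in $L_2(\R^d)$. Its restriction to $H^1_0(\Oo)$ generates the invertible operator $\A_D$ in $L_2(\Oo)$, where $\Oo$ is a bounded open set. The factorized operators considered in [BSu1] and [Su] are of this type. Selfadjointness is not assumed.

We fix $g,g^0\in\M$. Objects related to $g^0$ carry the superscript $0$. The quantity to be estimated is
$$
\delta(\Oo)=\|\A_D^{-1}-(\A_D^0)^{-1}\|_{L_2(\Oo)\to L_2(\Oo)}.
$$

\hd{1.2. The moduli of the medium and of the domain.}
Put
$$
R_r=(r^2\A+I)^{-1},\qquad W_r=R_r-R_r^0,
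$$
$$
\omega(r)=\|W_r\|,\qquad \omega_*(r)=\sup_{f\ne0}\frac{\|W_rf\|_{-1,r}}{\|f\|_{1,r}}.
$$
Clearly, $\omega_*\le\omega\le2$. Neither modulus changes if $g$, $g^0$ are replaced by their adjoints.

We assume that $\operatorname{diam}\Oo\le1$. The general case reduces to this one by a dilation and Lemma 2.1 below. Put
$$
\rho(\x)=\dist(\x,\R^d\setminus\Oo),\qquad B_r=\{\x\in\Oo:\ \rho(\x)<r\},
$$
$$
\mu(r)=r^2+r^{-2}\sup\|u\|_{B_r}^2.
$$
The supremum is taken over $u=(\A_D^0)^{-1}F$ and $u=((\A_D^0)^*)^{-1}F$ with $\|F\|\le1$. We shall use Hardy's inequality
$$
\|\psi/\rho\|\le c_H\|\nabla\psi\|,\qquad\psi\in H^1_0(\Oo).
\eqno(1.2)
$$
It holds, for instance, in all bounded Lipschitz domains and in all bounded simply connected planar domains [An]. Under (1.2), we always have $\mu(r)\le Cr^\beta$ for $r\le1$ with some $\beta>0$; see Lemma 2.4.

\hd{1.3. The main results.}

\hd{Theorem 1.1.} \textit{Let $g,g^0\in\M$, and let $\Oo$ satisfy {\rm(1.2)}. Then}
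$$
\delta(\Oo)\le C\int_0^1\omega(r)\mu(r)\,\frac{dr}r,
\eqno(1.3)
$$
$$
\delta(\Oo)\le C\int_0^1\omega_*(r)\mu(r)\,\frac{dr}r+C\Bigl(\int_0^1r\,\omega(r)^2\mu(r)\,dr\Bigr)^{1/2}.
\eqno(1.4)
$$
\textit{The constant $C$ depends only on $d$, $n$, $c_0$, $c_1$, and $c_H$.}

\hd{Theorem 1.2.} \textit{Let $g,g^0\in\M$, where $g^0$ is Hermitian and Lipschitz. Let $\Oo$ be a Lipschitz domain. Then}
$$
\delta(\Oo)\le C\int_0^1\omega(r)\,dr,
\eqno(1.5)
$$
$$
\delta(\Oo)\le C\int_0^1\omega_*(r)\,dr+C\Bigl(\int_0^1r^2\omega(r)^2\,dr\Bigr)^{1/2}.
\eqno(1.6)
$$
\textit{The constant $C$ depends only on $d$, $n$, $c_0$, $c_1$, $\|\nabla g^0\|_{L_\infty}$, and $\Oo$. It is the same for all translates of $\Oo$.}

\smallskip
For a function $\nu\ge0$ on $(0,1]$, define
$$
\widehat\nu(r)=\inf_{r\le s\le1}(s/r)^{3/2}\nu(s).
$$
Let $[B_\tau]$ denote multiplication by the indicator of $B_\tau$, and put
$$
\sigma(\tau)=\|[B_\tau]W_1\|+\|[B_\tau]W_1^*\|.
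$$

\hd{Theorem 1.3.} \textit{Let $g,g^0\in\M$, where $g^0$ is Lipschitz. Let $\Oo$ be a domain of class $C^{1,1}$. Then}
$$
\delta(\Oo)\le C\int_0^1\widehat\omega(r)\,dr\le C'\omega(1)^{2/3},
\eqno(1.7)
$$
$$
\delta(\Oo)\le C\bigl(\omega(1)+\tau+\tau^{-2}\sigma(\tau)^2\bigr),\qquad0<\tau\le1.
\eqno(1.8)
$$
\textit{The constants depend on the same parameters as in Theorem {\rm1.2}.}

\smallskip
The next statement is a converse to these estimates.

\hd{Theorem 1.4.} \textit{Let $g,g^0\in\M$, and let $\Oo$ be any nonempty bounded open set. Then}
$$
\omega(1)\le C\sup_{\mathbf y\in\R^d}\delta(\Oo+\mathbf y),
$$
\textit{where $C$ depends only on $d$, $n$, $c_0$, $c_1$, and the inradius of $\Oo$.}

\hd{Theorem 1.5.} \textit{Let $n=1$ and $g^0=\mathbf 1$. Suppose that $\Oo$ contains a box $(-\ell,\ell)^{d-1}\times(0,\ell)$ whose base lies on $\partial\Oo$. Then for every nonincreasing function $\nu:(0,1]\to[0,1]$ there is a real diagonal matrix $g(x_d)$ with $\frac12\le g\le2$ such that}
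$$
\omega(r)\le\nu(r)\quad(0<r\le1),\qquad\delta(\Oo)\ge c\int_0^1\widehat\nu(r)\,dr.
$$
\textit{The constant $c>0$ depends only on $d$ and $\ell$.}

\smallskip
Hence, in a $C^{1,1}$ domain with a flat piece of boundary, Theorems 1.3 and 1.5 determine the worst error up to constants that do not depend on $\nu$:
$$
\sup\bigl\{\delta(\Oo):\ \tfrac12\le g\le2,\ \omega\le\nu\bigr\}\asymp\int_0^1\widehat\nu(r)\,dr.
$$
The choice $\nu(r)=\min\{1,(\tau/r)^{3/2}\}$ shows that the exponent $2/3$ in (1.7) cannot be increased. Estimate (1.5) is sharp for all bounds $\nu$ such that, in addition, $r^{3/2}\nu(r)$ is nondecreasing, since then $\widehat\nu=\nu$.

\hd{1.4. Rapidly oscillating coefficients.}
Let $g\in\M$ be arbitrary, and let $g^0\in\M$ be constant and Hermitian. For the pair $g(\x/\varepsilon)$, $g^0$, let $E(\varepsilon)$ be the left-hand side of (0.1), and let $E_\Oo(\varepsilon)=\sup_{\mathbf y}\delta(\Oo+\mathbf y)$.

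\hd{Corollary 1.6.} \textit{Let $\Oo$ be a bounded Lipschitz domain, and let $\varepsilon\to0$.}

$1^\circ$. \textit{For $0<\alpha<1$, we have $E(\varepsilon)=O(\varepsilon^\alpha)$ if and only if $E_\Oo(\varepsilon)=O(\varepsilon^\alpha)$.}

$2^\circ$. \textit{If $E(\varepsilon)=O(\varepsilon)$, then $E_\Oo(\varepsilon)=O(\varepsilon|\log\varepsilon|)$. If $E(\varepsilon)=O(\varepsilon^\alpha)$ with $\alpha>1$, then $E_\Oo(\varepsilon)=O(\varepsilon)$.}

$3^\circ$. \textit{Let $\Oo$ be as in Theorem {\rm1.5}; it may be of class $C^\infty$. There is a medium with $E(\varepsilon)=O(\varepsilon)$ and $E_\Oo(\varepsilon)\ge c\varepsilon|\log\varepsilon|$. There is also a medium with $E(\varepsilon)=O(\varepsilon^{3/2})$ and $E_\Oo(\varepsilon)\ge c\varepsilon$.}

\smallskip
Indeed, scaling gives $\omega(r)=E(\varepsilon/r)$ for this pair, and $E\le2$. So $1^\circ$ and $2^\circ$ follow from (1.5) and Theorem 1.4. Statement $3^\circ$ is proved in Subsection 4.2.

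By $1^\circ$, a rate $\varepsilon^\alpha$, $\alpha<1$, proved in a ball for a translation invariant class of media extends to all bounded Lipschitz domains. The Dirichlet condition is essential in this generality. For instance, adding a constant real skew-symmetric matrix to a scalar coefficient $g$ does not change $\A$, but it changes the Neumann problem.

\section*{\S2. Auxiliary statements}

\hd{2.1. Change of scale.}
By (1.1), we have $\|R_r\|\le1$ and $\|R_rf\|_{1,r}\le C\|f\|_{-1,r}$.

\hd{Lemma 2.1.} \textit{If $1/2\le r/s\le2$, then $\omega(r)\le C\omega(s)$ and $\omega_*(r)\le C\omega_*(s)$.}

\hd{Proof.} With $t=r^2/s^2-1$, the resolvent identity gives
$$
W_r=(s/r)^2(I+tR_r)W_s(I+tR_r^0).
$$
The outer factors are uniformly bounded in $L_2$ and in the norms $\|\cdot\|_{\pm1,r}$. $\ \bullet$

\smallskip
We shall often use the following observation. If $y\in\operatorname{Dom}\A^0$ and $z=W_r(r^2\A^0+I)y$, then $y+z=R_r(r^2\A^0+I)y$. Therefore,
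$$
\A(y+z)=\A^0y-r^{-2}z.
\eqno(2.1)
$$

\hd{2.2. The Caccioppoli inequality with negative norms.}
In Lemmas 2.2 and 2.3, the constants depend only on $d$, $n$, $c_0$, $c_1$, and $\kappa$. Equations in open sets are understood in the weak sense.

\hd{Lemma 2.2.} \textit{Let $K$ be a compact subset of an open set $U$, and let $\dist(K,\R^d\setminus U)\ge\kappa r$. Then, for $y\in H^1(U)$,}
$$
\|y\|_K+r\|\nabla y\|_K\le C\bigl(\|y\|_{-1,r,U}+r^2\|\A y\|_{-1,r,U}\bigr).
$$

\hd{Proof.} By scaling, we may take $r=1$. Let $X$ be the expression in parentheses. For a real Lipschitz function $\zeta$, put $P=\nabla(\zeta y)$ and $Q=y\otimes\nabla\zeta$. Then $a[y,\zeta^2y]=\int\langle g(P-Q),P+Q\rangle\,d\x$. If $\zeta y\in H^1_0(U)$, then (1.1) yields
$$
\|\nabla(\zeta y)\|^2\le C|a[y,\zeta^2y]|+C\|y\otimes\nabla\zeta\|^2.
\eqno(2.2)
$$
Take $\zeta=\eta^2$, where $\eta\in C_0^\infty(U)$, $0\le\eta\le1$, $\eta=1$ near $K$, and $|\nabla\eta|\le C$. Put $Y=\|\zeta y\|_{H^1}$. We have $|a[y,\zeta^2y]|\le CXY$ and
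$$
\|\zeta y\|^2+\|y\otimes\nabla\zeta\|^2\le C\|\eta y\|^2=C(y,\zeta y)\le CXY.
$$
Thus $Y^2\le CXY$. $\ \bullet$

\smallskip
For a real Lipschitz function $\theta$, we have
$$
a[\theta y,\psi]=a[y,\theta\psi]+J_\theta(y,\psi),
\eqno(2.3)
$$
$$
J_\theta(y,\psi)=\int\bigl(\langle g(y\otimes\nabla\theta),\nabla\psi\rangle-\langle g\nabla y,\psi\otimes\nabla\theta\rangle\bigr)\,d\x.
$$
If $|\nabla\theta|\le C/r$ and $\nabla\theta=0$ outside $K$, then
$$
|J_\theta(y,\psi)|\le Cr^{-2}\bigl(\|y\|_K+r\|\nabla y\|_K\bigr)\bigl(\|\psi\|_K+r\|\nabla\psi\|_K\bigr).
\eqno(2.4)
$$

\hd{2.3. Cut-offs in the domain of the operator.}
If $g^0$ is only measurable, multiplication by a smooth function need not preserve $\operatorname{Dom}\A^0$. The next lemma is a substitute. It is a kind of balayage, and its proof is a duality argument of the type used in control theory.

\hd{Lemma 2.3.} \textit{Let $U'\subset U$ be bounded open sets such that $\dist(U',\R^d\setminus U)\ge\kappa r$. Suppose that $u\in H^1(U)$ and $\A^0u=F\in L_2(U)$. Then there are functions $\widetilde u,m\in H^1(\R^d)$ and $\theta$, $0\le\theta\le1$, all compactly supported in $U$, such that $\widetilde u=u$ in $U'$,}
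$$
\A^0\widetilde u=\theta F+m\ \text{ in }\R^d,\qquad
\|\widetilde u\|_{1,r}+r^2\|m\|_{1,r}\le C\bigl(\|u\|_U+r^2\|F\|_U\bigr).
$$

\hd{Proof.} Again let $r=1$. Put $X=\|u\|_U+\|F\|_U$ and $t(\x)=\kappa^{-1}\dist(\x,U')$. Let $\theta=1$ for $t\le2/5$, let $\theta=0$ for $t\ge3/5$, and let $\theta$ be linear in $t$ in between. Put $K=\{2/5\le t\le3/5\}$ and $V=\{1/5<t<4/5\}$. By Lemma 2.2, $\|\theta u\|_{H^1}+\|u\|_K+\|\nabla u\|_K\le CX$.

For $\psi\in H^1(\R^d)$, we use (2.4) and apply Lemma 2.2 to $\psi$ with the adjoint operator. This gives
$$
|J^0_\theta(u,\psi)|\le CX\bigl(\|\psi\|_{H^{-1}(V)}+\|(\A^0)^*\psi\|_{H^{-1}(V)}\bigr).
$$
So $J^0_\theta(u,\cdot)$ defines a bounded antilinear functional on the subspace of $H^{-1}(V)\times H^{-1}(V)$ formed by the pairs $(\psi,(\A^0)^*\psi)$. By the Hahn--Banach theorem, there are $m,p\in H^1_0(V)$ of norm at most $CX$ such that
$$
J^0_\theta(u,\psi)=(m,\psi)+a^0[p,\psi],\qquad\psi\in H^1(\R^d).
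$$
By (2.3), the function $\widetilde u=\theta u-p$ satisfies $\A^0\widetilde u=\theta F+m$. It coincides with $u$ in $U'$, because $V\cap U'=\emptyset$. $\ \bullet$

\hd{2.4. Solutions in a boundary strip.}
The following facts are essentially known, and we include the proofs for completeness. The first is proved by hole filling. The second uses the translation method of [Sa].

\hd{Lemma 2.4.} $1^\circ$. \textit{If {\rm(1.2)} holds, then $\mu(r)\le Cr^\beta$ for $0<r\le1$, where $C$ and $\beta>0$ depend only on $d$, $n$, $c_0$, $c_1$, $c_H$.}

$2^\circ$. \textit{Under the assumptions of Theorem {\rm1.2}, $\mu(r)\le Cr$ for $0<r\le1$.}

\hd{Proof.} Let $u=(\A_D^0)^{-1}F$, $\|F\|\le1$, so that $\|u\|_{H^1}\le C$. The adjoint problem is treated in the same way.

$1^\circ$. Put $H(r)=\|u/\rho\|_{B_r}^2\le C$. Apply (2.2) for $a^0$ with $\zeta=\min\{1,(2-\rho/r)_+\}$, and then use (1.2). We obtain
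$$
H(r)\le C\bigl(H(2r)-H(r)\bigr)+Cr.
$$
Hence $H(r)\le qH(2r)+r$ with $q<1$. Iteration gives $H(r)\le Cr^\beta$ with some $\beta\in(0,1)$. Finally, $r^{-2}\|u\|^2_{B_r}\le H(r)$.

$2^\circ$. By a partition of unity, it suffices to estimate $v=\eta u$, where $\eta$ is a smooth cut-off in a chart in which $\Oo=\{x_d>\varphi(\x')\}$ with Lipschitz $\varphi$. Since $g^0$ is Lipschitz, $\A^0v=F'$ in $\Oo$ with $\|F'\|\le C$. Extend $v$ by zero. For small $t>0$, the translate $v_t=v(\cdot-t\mathbf e_d)$ belongs to $H^1_0(\Oo)$. Since $a^0$ is Hermitian,
$$
a^0[v-v_t,v-v_t]=a^0[v_t,v_t]-a^0[v,v]+2\operatorname{Re}(F',v-v_t)\le Ct.
$$
In the strip $T=\{0<x_d-\varphi(\x')<t\}$ we have $v_t=0$. Therefore $\|\nabla v\|_T^2\le Ct$ and $\|v\|_T^2\le t^2\|\nabla v\|_T^2\le Ct^3$. It remains to take $t=Cr$ for small $r$. For other $r\le1$ the claim is trivial. $\ \bullet$

\smallskip
We also recall two standard inequalities for a Lipschitz domain; cf. [Su, Lemma 2.2]. Let $(\partial\Oo)_s$ be the $s$-neighborhood of $\partial\Oo$ in $\R^d$, where $0<s\le8$. Then
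$$
\|z\|_{(\partial\Oo)_s}\le Cs^{1/2}\|z\|_{H^1(\R^d)},\qquad
\|y\|_{(\partial\Oo)_s}\le Cs^{3/2}\|y\|_{H^2(\R^d)},
\eqno(2.5)
$$
provided that $y|_{\partial\Oo}=0$. The second inequality follows from the first one for $\nabla y$ and the Friedrichs inequality along transversal segments.

\section*{\S3. Proofs of Theorems 1.1--1.3}

\hd{3.1. The gluing lemma.}
For $k\ge0$, put $r_k=2^{-k}$,
$$
L_k=\{r_k/4<\rho<4r_k\},\qquad\theta_k=\min\{1,(2-\rho/r_k)_+\},\qquad\chi_k=\theta_k-\theta_{k+1}.
$$
Then $\theta_0=1$ and $\sum_k\chi_k=1$ in $\Oo$, and $\operatorname{supp}\chi_k\subset\{r_k/2\le\rho\le2r_k\}$. The layers $L_k$ have bounded overlap. Empty layers are ignored.

Let $F\in L_2(\Oo)$ and $u=(\A_D^0)^{-1}F$. By a \textit{chain} for $F$ we mean a sequence $z_k\in H^1(L_k)$ such that
$$
\A(u+z_k)=F+f_k\ \text{ in }L_k,\qquad f_k\in L_2(L_k),
$$
and the numbers
$$
e_k=r_k^{-1}\|u+z_k\|_{L_k}+r_k\|F+f_k\|_{L_k}
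$$
form a sequence in $\ell_2$. The \textit{defects} of the chain are
$$
\gamma_k=r_k\|f_k\|_{-1,r_k,L_k}+r_k^{-1}\|z_k-z_{k-1}\|_{-1,r_k,L_k\cap L_{k-1}},
$$
where the second term is absent for $k=0$. They also form a sequence in $\ell_2$, since $\gamma_k\le C(e_k+e_{k-1}+r_k\|F\|)$. Chains for the adjoint pair $g^*$, $(g^0)^*$ are defined in the same way, and their characteristics are marked by $*$.

\hd{Lemma 3.1.} \textit{Assume {\rm(1.2)}. Let $\{z_k\}$ be a chain for $F$, and let $\{z_k^*\}$ be an adjoint chain for $G\in L_2(\Oo)$. Then}
$$
\begin{aligned}
\bigl|\bigl((\A_D^{-1}-(\A_D^0)^{-1})F,G\bigr)\bigr|&\le\Bigl\|\sum_k\chi_kz_k\Bigr\|\,\|G\|\\
&\quad+C\sum_{|j-k|\le2}\gamma_ke_j^*+C\|\gamma\|_{\ell_2}\|\gamma^*\|_{\ell_2}.
\end{aligned}
\eqno(3.1)
$$

\hd{Proof.} Put
$$
w=\sum_k\chi_k(u+z_k)=u+\sum_k\chi_kz_k,\qquad[\psi]_k=r_k^{-1}\|\psi\|_{L_k}+\|\nabla\psi\|_{L_k}.
$$
By Lemma 2.2, $\|\chi_k(u+z_k)\|_{1,r_k}\le Cr_ke_k$. Hence $w\in H^1_0(\Oo)$ and
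$$
[w]_k\le C\sum_{j:\,|j-k|\le2}e_j.
\eqno(3.2)
$$
By (1.2), $\sum_k[\psi]_k^2\le C\|\nabla\psi\|^2$ for $\psi\in H^1_0(\Oo)$.

Let $\psi\in C_0^\infty(\Oo)$. We apply (2.3) to each term of $w$ and note that $J_{\chi_k}=J_{\theta_k}-J_{\theta_{k+1}}$ and $J_{\theta_0}=0$. Summation by parts gives
$$
a[w,\psi]-(F,\psi)=\sum_{k\ge0}(f_k,\chi_k\psi)+\sum_{k\ge1}J_{\theta_k}(z_k-z_{k-1},\psi).
$$
Clearly, $|(f_k,\chi_k\psi)|\le C\gamma_k[\psi]_k$. Next, $\nabla\theta_k$ vanishes outside $K=\{r_k\le\rho\le2r_k\}$. This set lies at distance at least $r_k/2$ from the complement of $L_k\cap L_{k-1}$. In $L_k\cap L_{k-1}$ we have $\A(z_k-z_{k-1})=f_k-f_{k-1}$. Thus, by (2.4) and Lemma 2.2,
$$
|J_{\theta_k}(z_k-z_{k-1},\psi)|\le C(\gamma_k+\gamma_{k-1})\min\{[\psi]_k,[\psi]_{k-1}\}.
$$
Consequently,
$$
|a[w,\psi]-(F,\psi)|\le C\sum_k\gamma_k[\psi]_k.
\eqno(3.3)
$$
By density, (3.3) holds for all $\psi\in H^1_0(\Oo)$. Together with (1.1), it implies that $\|\nabla(w-\A_D^{-1}F)\|\le C\|\gamma\|_{\ell_2}$.

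The same construction for the adjoint chain yields a function $w^*$ with $\|\nabla(w^*-v)\|\le C\|\gamma^*\|_{\ell_2}$, where $v=(\A_D^*)^{-1}G$. Now (3.3) with $\psi=v$ gives
$$
|(w-\A_D^{-1}F,G)|=|a[w,v]-(F,v)|\le C\sum_k\gamma_k\bigl([w^*]_k+[v-w^*]_k\bigr).
$$
We estimate the first part by (3.2) for $w^*$, and the second by the Cauchy inequality. Since $w-u=\sum_k\chi_kz_k$, this proves (3.1). $\ \bullet$

\smallskip
In the next two subsections $\|F\|=\|G\|=1$. We describe only the chain for $F$. The adjoint chain for $G$ is constructed in the same way and obeys the same bounds.

\hd{3.2. Proof of Theorems 1.1 and 1.2.}
Put $L_k^+=\{r_k/8<\rho<8r_k\}$ and
$$
F_k=\|F\|_{L_k^+},\qquad X_k=\|u\|_{L_k^+}+r_k^2F_k,\qquad\mu_k=\mu(64r_k).
$$
We have $\sum_kF_k^2\le C$. By (1.2), $\{X_k/r_k\}\in\ell_2$. By the definition of $\mu$,
$$
r_k\le\mu_k^{1/2}\le C,\qquad X_j/r_j\le C\mu_k^{1/2}\quad\text{for }|j-k|\le3.
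\eqno(3.4)
$$

Let $\widetilde u_k$ be given by Lemma 2.3 with $U'=L_k$, $U=L_k^+$, and $r=r_k$. Put
$$
z_k=W_{r_k}(r_k^2\A^0+I)\widetilde u_k.
$$
By (2.1), $\A(u+z_k)=F+f_k$ in $L_k$ with $f_k=-r_k^{-2}z_k$. The function to which $W_{r_k}$ is applied is a sum of two terms. The first one, $\widetilde u_k+r_k^2m$, has $\|\cdot\|_{1,r_k}$-norm at most $CX_k$. The second one, $r_k^2\theta F$, has $L_2$-norm at most $r_k^2F_k$. Therefore,
$$
\|z_k\|\le C\omega(r_k)X_k,\qquad\|z_k\|_{-1,r_k}\le Cr_kb_k,
$$
where
$$
b_k=\omega_*(r_k)\mu_k^{1/2}+\omega(r_k)r_kF_k,\qquad b_{-1}=0.
$$
Thus $\{z_k\}$ is a chain, $e_k\le CX_k/r_k$, and $\gamma_k\le C(b_k+b_{k-1})$.

Denote
$$
\Sigma_1=\sum_k\omega_*(r_k)\mu_k,\qquad\Sigma_2=\Bigl(\sum_k\omega(r_k)^2r_k^2\mu_k\Bigr)^{1/2}.
$$
By (3.4), the first term on the right in (3.1) is at most $C\Sigma_2$. The second one is at most $C\sum_kb_k\mu_k^{1/2}\le C(\Sigma_1+\Sigma_2)$. For the third one, we use $\omega_*\le\omega\le2$ and $r_k\le\mu_k^{1/2}$ to get
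$$
\|\gamma\|_{\ell_2}^2+\|\gamma^*\|_{\ell_2}^2\le C\sum_k\omega_*(r_k)^2\mu_k+C\sup_k\omega(r_k)^2r_k^2\le C(\Sigma_1+\Sigma_2).
$$
Hence
$$
\delta(\Oo)\le C(\Sigma_1+\Sigma_2)\le2C\sum_k\omega(r_k)\mu_k.
$$

It remains to replace the sums by integrals. The function $r^2\mu(r)$ is nondecreasing. So for $k\ge7$ we have $\mu_k\le4\mu(r)$ on $[64r_k,128r_k]\subset(0,1]$. For $k\le6$ we have $\mu_k\le C\le4C\mu(r)$ on $[1/2,1]$. Taking Lemma 2.1 into account, we arrive at (1.3) and (1.4).

Theorem 1.2 follows from Theorem 1.1 and Lemma 2.4($2^\circ$). $\ \bullet$

\hd{3.3. Proof of Theorem 1.3.}
Since $\partial\Oo\in C^{1,1}$ and $g^0$ is Lipschitz, we have $\|u\|_{H^2(\Oo)}\le C$; see [McL, Chapter 4]. Extend $u$ to a function $\bar u$ with $\|\bar u\|_{H^2(\R^d)}\le C$.

For $0<s\le1$, take $\eta_s\in C_0^\infty((\partial\Oo)_{8s})$ such that $\eta_s=1$ on $(\partial\Oo)_{4s}$ and $|\nabla^j\eta_s|\le Cs^{-j}$, $j\le2$. By (2.5), $\|\eta_s\bar u\|+s^2\|\eta_s\bar u\|_{H^2}\le Cs^{3/2}$. Put $Z_s=W_s(s^2\A^0+I)(\eta_s\bar u)$. Then, by (2.1),
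$$
\|Z_s\|\le Cs^{3/2}\omega(s),\qquad\A(u+Z_s)=F-s^{-2}Z_s\ \text{ in }B_{4s}.
\eqno(3.5)
$$

\textit{Step 1. Proof of} (1.7). The function $\omega$ is continuous. Let $s_k$ minimize $s^{3/2}\omega(s)$ on $[r_k,1]$, and put $z_k=Z_{s_k}$. Note that $L_k\subset B_{4s_k}$. With $b_k=r_k^{1/2}\widehat\omega(r_k)\le2r_k^{1/2}$ and $b_{-1}=0$, relations (2.5) and (3.5) give
$$
\|z_k\|\le Cr_kb_k,\qquad e_k\le Cr_k^{1/2},\qquad\gamma_k\le C(b_k+b_{k-1}).
$$
So each term on the right in (3.1) is at most $C\sum_kr_k\widehat\omega(r_k)$.

The function $r^{3/2}\widehat\omega(r)$ is nondecreasing. Hence $r_k\widehat\omega(r_k)\le C\int_{r_k}^{2r_k}\widehat\omega\,dr$ for $k\ge1$. By Lemma 2.1, $\widehat\omega(1)\le C\int_{1/2}^1\widehat\omega\,dr$. This proves the first inequality in (1.7). The second one follows from $\widehat\omega(r)\le\min\{2,\omega(1)r^{-3/2}\}$.

\textit{Step 2. Proof of} (1.8). Choose $N$ with $8r_N\le\tau<16r_N$. Put $Z=W_1(\A^0+I)\bar u$. Then $\A(u+Z)=F-Z$ in $\Oo$, and
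$$
\|Z\|\le C\omega(1),\qquad\|Z\|_{B_\tau}\le C\sigma(\tau),\qquad\|Z\|_{H^1}\le C.
$$
Take $z_k=Z$ for $k\le N$ and $z_k=Z_{r_k}$ for $k>N$. Then $\|\sum_k\chi_kz_k\|\le C(\omega(1)+\tau^{3/2})$.

For $k\le N$ the differences $z_k-z_{k-1}$ vanish, so $\gamma_k\le Cr_k\omega(1)$. By (2.5), $e_j\le Cr_j^{-1/2}$ for all $j$. Thus the indices $k\le N$ contribute at most $C\omega(1)$ to the second term in (3.1).

Put $\Theta=\tau^{1/2}+\tau^{-1}\sigma(\tau)$. Since $L_{N-1}\cup L_N\subset B_\tau$, we have $e_{N-1}+e_N+\gamma_{N+1}\le C\Theta$. By (3.5), $e_k+\gamma_{k+1}\le Cr_k^{1/2}$ for $k>N$. So the indices $k>N$ contribute at most $C\Theta^2$ to the second term. Finally, $\|\gamma\|_{\ell_2}\le C(\omega(1)+\Theta)$. Now (3.1) gives (1.8). $\ \bullet$

\hd{3.4. Periodic coefficients.}
We illustrate how (1.8) and (1.6) remove the logarithm.

Consider first the periodic selfadjoint systems of [Su], in the notation of that paper. By [BSu3] and [PSu],
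$$
\|W_1-\varepsilon\Lambda^\varepsilon S_\varepsilon b(\mathbf D)R_1^0\|_{L_2\to H^1}\le C\varepsilon.
$$
Here $S_\varepsilon$ averages over sets of diameter $O(\varepsilon)$, and $\Lambda^\varepsilon S_\varepsilon$ is uniformly bounded in $L_2$; see [Su, (2.6)]. With (2.5), this gives $\sigma(\varepsilon)\le C\varepsilon^{3/2}$. So (0.1) and (1.8) with $\tau=\varepsilon$ yield (0.2).

Next, let $n=1$, and let the periodic matrix be real and symmetric. Then (see [BSu2], [Pas])
$$
\|W_1-\varepsilon(\mathcal K+\mathcal K^*)\|\le C\varepsilon^2,\qquad\mathcal K=\sum_jN_j(\x/\varepsilon)\partial_jR_1^0,
$$
where the cell solutions $N_j$ are bounded, periodic, and have zero mean. We write $N_j$ as the divergence of a bounded periodic field and integrate by parts. This gives $|(\mathcal Kf,\varphi)|\le C\varepsilon\|f\|\,\|\varphi\|_{H^1}$, whence $\omega_*(1)\le C\varepsilon^2$. By scaling, $\omega_*(r)\le C\min\{1,\varepsilon^2/r^2\}$ and $\omega(r)\le C\varepsilon/r$. So in this case (1.6) yields (0.2) in every Lipschitz domain.

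\section*{\S4. The converse estimate. Sharpness}

\hd{4.1. Proof of Theorem 1.4.}
Put $\delta=\sup_{\mathbf y}\delta(\Oo+\mathbf y)$. By Friedrichs' inequality, $\delta\le C$ if $\operatorname{diam}\Oo\le1$. We shall not need this bound except to know that $\delta$ is finite. Suppose that $\Oo$ contains a ball of radius $3\kappa$. Let $D_j$ be the balls of radius $\kappa$ centered at the points of $\kappa d^{-1/2}\mathbb Z^d$. Let $\varphi_j\in C_0^\infty(D_j)$ be a partition of unity consisting of translates of one function. The concentric ball $3D_j$ lies in some translate $\Oo_j$ of $\Oo$.

Take $f\in L_2(\R^d)$ and $u=R_1^0f$, so that $\A^0u=f-u$. Lemma 2.3 with $U'=2D_j$, $U=3D_j$, and $r=1$ gives functions $\widetilde u_j\in H^1_0(\Oo_j)$ such that $\sum_j\|\A^0\widetilde u_j\|^2\le C\|f\|^2$. Using the Dirichlet operators in $\Oo_j$, put
$$
z_j=(\A_D^{-1}-(\A_D^0)^{-1})\A^0\widetilde u_j=\A_D^{-1}\A^0\widetilde u_j-\widetilde u_j.
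$$
Then $\sum_j\|z_j\|_{\Oo_j}^2\le C\delta^2\|f\|^2$, and $\A(u+z_j)=f-u$ in $2D_j$.

Let $w=\sum_j\varphi_j(u+z_j)$. By Lemma 2.2, $w\in H^1(\R^d)$. Also, $\|w-u\|\le C\delta\|f\|$. By (2.3),
$$
a[w,\psi]-(f-u,\psi)=\sum_jJ_{\varphi_j}(u+z_j,\psi),\qquad\psi\in C_0^\infty(\R^d).
$$
Since $\sum_j\nabla\varphi_j=0$, on $D_i$ we may replace $u+z_j$ by $z_j-z_i$ in the sum of the integrands. Hence the right-hand side is bounded in modulus by
$$
C\sum_{D_i\cap D_j\ne\emptyset}\|z_j-z_i\|_{H^1(D_i\cap D_j)}\|\psi\|_{H^1(D_i)}.
$$
In $2D_i\cap2D_j$ we have $\A(z_j-z_i)=0$. By Lemma 2.2, the last sum is at most $C\delta\|f\|\,\|\psi\|_{H^1}$.

Thus $\|(\A+I)w-f\|_{H^{-1}}\le C\delta\|f\|$, and so $\|w-R_1f\|\le C\delta\|f\|$. It follows that $\|W_1f\|=\|R_1f-u\|\le C\delta\|f\|$. $\ \bullet$

\hd{4.2. Layered media.}
Let $n=1$ and $g^0=\mathbf 1$. For a measurable function $h:(0,\infty)\to[0,1/2]$, put
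$$
g=\operatorname{diag}\{1,\dots,1,g_d(x_d)\},\qquad g_d(t)^{-1}=1-h(|t|)\operatorname{sign}t.
\eqno(4.1)
$$
The perturbation of $g_d^{-1}$ is odd. This produces a cancellation in $\R^d$, which is absent in a domain that meets only one side of the layer.

\hd{Lemma 4.1.} \textit{Let $\Oo$ be as in Theorem {\rm1.5}. For the matrix {\rm(4.1)}, we have}
$$
\omega(r)\le C\sup_{t\ge r}h(t)+Cr^{-3/2}\Bigl(\int_0^rt^2h(t)^2\,dt\Bigr)^{1/2},\qquad r>0,
\eqno(4.2)
$$
$$
\delta(\Oo)\ge c\int_0^{\ell/2}h(t)\,dt.
\eqno(4.3)
$$
\textit{Here $C$ is an absolute constant, and $c>0$ depends only on $d$ and $\ell$.}

\hd{Proof.} Let $\|f\|=\|\varphi\|=1$, $u=R_rf$, $v=R_r^0\varphi$, and $q=g_d\partial_du$. Then
$$
(W_rf,\varphi)=r^2(a^0[u,v]-a[u,v])=-\int_0^\infty h(t)\bigl(p(t)-p(-t)\bigr)\,dt,
\eqno(4.4)
$$
where $p(t)=r^2\int_{\R^{d-1}}(q\,\overline{\partial_dv})(\x',t)\,d\x'$.

The operator $\A$ is the sum of the commuting nonnegative selfadjoint operators $-\Delta_{\x'}$ and $-\partial_dg_d\partial_d$. Therefore $\|\partial_dq\|\le r^{-2}$. The energy inequality gives $\|q\|\le Cr^{-1}$. Consequently,
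$$
\sup_t\|q(\cdot,t)\|^2_{\R^{d-1}}\le2\|q\|\,\|\partial_dq\|\le Cr^{-3}.
$$
The same three bounds hold for $\partial_dv$. Hence $\|p\|_{L_1(\R)}\le C$ and $\|p'\|_{L_2(\R)}\le Cr^{-3/2}$. By the one-dimensional Hardy inequality, the norm of $t^{-1}(p(t)-p(-t))$ in $L_2(0,\infty)$ is at most $Cr^{-3/2}$. Splitting the integral (4.4) at $t=r$, we obtain (4.2).

To prove (4.3), fix a real function $0\ne\eta\in C_0^\infty((-\ell,\ell)^{d-1})$ and a smooth real function $\xi$ such that $\xi(t)=t$ on $[0,\ell/2]$ and $\xi=0$ near $\ell$. Put $u_0=\eta(\x')\xi(x_d)$ in the box, and $u_0=0$ elsewhere in $\Oo$. Then $u_0\in H^1_0(\Oo)$ and $F=-\Delta u_0\in L_2(\Oo)$. For $u=\A_D^{-1}F$, the Cauchy inequality gives
$$
(F,u)=(\nabla u_0,\nabla u)\le(g^{-1}\nabla u_0,\nabla u_0)^{1/2}(F,u)^{1/2}.
$$
Therefore,
$$
(F,u)\le(g^{-1}\nabla u_0,\nabla u_0)=(F,u_0)-\int_\Oo h(x_d)|\partial_du_0|^2\,d\x.
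$$
So $\delta(\Oo)\|F\|^2\ge(F,u_0-u)\ge\|\eta\|^2\int_0^{\ell/2}h\,dt$. $\ \bullet$

\hd{Proof of Corollary 1.6($3^\circ$).} Replacing $g(\x)$ by $g(\x/\varepsilon)$ in (4.1) replaces $h(t)$ by $h(t/\varepsilon)$. For $h(t)=\frac12\min\{1,t^{-1}\}$, Lemma 4.1 gives $E(\varepsilon)\le C\varepsilon$ and $E_\Oo(\varepsilon)\ge c\varepsilon|\log\varepsilon|$. If $h=\frac12$ on $(0,1)$ and $h=0$ elsewhere, it gives $E(\varepsilon)\le C\varepsilon^{3/2}$ and $E_\Oo(\varepsilon)\ge c\varepsilon$. $\ \bullet$

\hd{4.3. Proof of Theorem 1.5.}
The function $m(r)=r^{3/2}\widehat\nu(r)=\inf_{r\le s\le1}s^{3/2}\nu(s)$ is nondecreasing, and $\widehat\nu\le\nu\le1$. Moreover, $\widehat\nu$ is nonincreasing. Indeed, let $r<r'\le1$ and $s\in[r,1]$. Then $s'=\min\{1,sr'/r\}$ lies in $[r',1]$ and satisfies $s'\ge s$ and $s'/r'\le s/r$.

For a constant $\kappa\in(0,1/2]$ to be chosen, put
$$
h(t)=\kappa t^{-3/2}\bigl(m(t)-m(t/4)\bigr)\quad(0<t\le1),\qquad h(t)=0\quad(t>1).
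$$
Then $0\le h\le\kappa\nu$ on $(0,1]$. So $\sup_{t\ge r}h(t)\le\kappa\nu(r)$ for $r\le1$. Next,
$$
\begin{aligned}
\int_0^rt^2h^2\,dt&\le\kappa^2m(r)\int_0^r\bigl(m(t)-m(t/4)\bigr)\frac{dt}t\\
&=\kappa^2m(r)\int_{r/4}^rm(t)\frac{dt}t\le\kappa^2m(r)^2\log4.
\end{aligned}
$$
By (4.2), the matrix (4.1) satisfies $\omega(r)\le C\kappa\nu(r)$. We fix $\kappa$ so that $C\kappa\le1$.

On the other hand, $\ell\le1$, and
$$
\int_0^{\ell/2}h\,dt=\kappa\int_0^{\ell/2}\widehat\nu\,dt-\frac\kappa2\int_0^{\ell/8}\widehat\nu\,dt
\ge\frac\kappa2\int_0^{\ell/2}\widehat\nu\,dt\ge\frac{\kappa\ell}4\int_0^1\widehat\nu\,dt.
$$
The last step uses the monotonicity of $\widehat\nu$. It remains to apply (4.3). $\ \bullet$

\begin{thebibliography}{ZhPas}

\bibitem[An]{An} A.~Ancona, \textit{On strong barriers and an inequality of Hardy for domains in $\R^n$}, J. London Math. Soc. (2) \textbf{34} (1986), 274--290.

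\bibitem[AKM]{AKM} S.~Armstrong, T.~Kuusi, J.-C.~Mourrat, \textit{Quantitative stochastic homogenization and large-scale regularity}, Springer, 2019; arXiv:1705.05300.

\bibitem[ArSm]{ArSm} S.~Armstrong, C.~Smart, \textit{Quantitative stochastic homogenization of convex integral functionals}, arXiv:1406.0996.

\bibitem[BaM]{BaM} I.~Babu\v{s}ka, J.~M.~Melenk, \textit{The partition of unity method}, Internat. J. Numer. Methods Engrg. \textbf{40} (1997), 727--758.

\bibitem[BeGO]{BeGO} P.~Bella, A.~Giunti, F.~Otto, \textit{Quantitative stochastic homogenization: local control of homogenization error through corrector}, arXiv:1504.02487.

\bibitem[BSu1]{BSu1} M.~Sh.~Birman, T.~A.~Suslina, \textit{Second order periodic differential operators. Threshold properties and homogenization}, St. Petersburg Math. J. \textbf{15} (2004), 639--714.

\bibitem[BSu2]{BSu2} M.~Sh.~Birman, T.~A.~Suslina, \textit{Homogenization with corrector term for periodic elliptic differential operators}, St. Petersburg Math. J. \textbf{17} (2006), 897--973.

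\bibitem[BSu3]{BSu3} M.~Sh.~Birman, T.~A.~Suslina, \textit{Homogenization with corrector for periodic differential operators. Approximation of solutions in the Sobolev class $H^1(\R^d)$}, St. Petersburg Math. J. \textbf{18} (2007), 857--955.

\bibitem[BlJL]{BlJL} X.~Blanc, M.~Josien, C.~Le~Bris, \textit{Precised approximations in elliptic homogenization beyond the periodic setting}, arXiv:1812.07220.

\bibitem[Bo]{Bo} D.~I.~Borisov, \textit{Homogenization for operators with arbitrary perturbations in coefficients}, arXiv:2206.09331.

\bibitem[DGJ]{DGJ} T.~Dang, Y.~Gorb, S.~Jim\'enez Bola\~nos, \textit{A point-free theory of quantitative homogenization}, arXiv:2608.05077.

\bibitem[Gr]{Gr} G.~Griso, \textit{Interior error estimate for periodic homogenization}, Anal. Appl. \textbf{4} (2006), 61--79.

\bibitem[KLS]{KLS} C.~Kenig, F.~Lin, Z.~Shen, \textit{Convergence rates in $L^2$ for elliptic homogenization problems}, Arch. Ration. Mech. Anal. \textbf{203} (2012), 1009--1036.

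\bibitem[McL]{McL} W.~McLean, \textit{Strongly elliptic systems and boundary integral equations}, Cambridge Univ. Press, 2000.

\bibitem[MT]{MT} F.~Murat, L.~Tartar, \textit{H-convergence}, in: Topics in the mathematical modelling of composite materials, Birkh\"auser, 1997, 21--43.

\bibitem[PSu]{PSu} M.~A.~Pakhnin, T.~A.~Suslina, \textit{Operator error estimates for homogenization of the elliptic Dirichlet problem in a bounded domain}, St. Petersburg Math. J. \textbf{24} (2013), 949--976.

\bibitem[Pas]{Pas} S.~E.~Pastukhova, \textit{On resolvent approximations of elliptic differential operators with periodic coefficients}, arXiv:2001.01701.

\bibitem[Sa]{Sa} G.~Savar\'e, \textit{Regularity results for elliptic equations in Lipschitz domains}, J. Funct. Anal. \textbf{152} (1998), 176--201.

\bibitem[Se]{Se} N.~N.~Senik, \textit{Homogenization for piecewise locally periodic problems on a domain}, arXiv:2611.38763.

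\bibitem[ShZh]{ShZh} Z.~Shen, J.~Zhuge, \textit{Approximate correctors and convergence rates in almost-periodic homogenization}, arXiv:1603.03139.

\bibitem[Su]{Su} T.~A.~Suslina, \textit{Homogenization of the elliptic Dirichlet problem: operator error estimates in $L_2$}, arXiv preprint, January 2012.

\bibitem[Xu]{Xu} Q.~Xu, \textit{Convergence rates for general elliptic homogenization problems in Lipschitz domains}, arXiv:1512.04632.

\bibitem[ZhPas]{ZhPas} V.~V.~Zhikov, S.~E.~Pastukhova, \textit{On operator estimates for some problems in homogenization theory}, Russ. J. Math. Phys. \textbf{12} (2005), 515--524.

\bibitem[Zhu]{Zhu} J.~Zhuge, \textit{Uniform boundary regularity in almost-periodic homogenization}, arXiv:1606.04629.

\end{thebibliography}

\end{document}
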